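\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\iC}{\operatorname{int}\mathcal{C}(\Gamma)}
\newcommand{\tO}{\widetilde{\Omega}}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fait}[theorem]{Fact}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of topological mixing]{A short proof of topological mixing for positive diagonal flows}
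\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a discrete, Zariski dense subgroup of a connected linear semisimple Lie group $G$ without compact factors.
We give a short proof of Dang's theorem on the positive diagonal flows of $\G\backslash G$: the lift of the non-wandering set of Weyl chambers splits into finitely many conjugate pieces, on which a flow is topologically mixing exactly when its direction is interior to the limit cone.
No assumption on the centraliser of the Cartan subgroup is needed.
The proof studies the closure of a single horosphere.
Apart from classical Lie theory, it uses only Benoist's basic results on the limit set and the limit cone.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected, real linear, semisimple Lie group without compact factors, and $\G<G$ is discrete and Zariski dense.
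Fix a Cartan decomposition $G=KA^+K$, where $A=\exp\fa$ and $A^+=\exp\fa^+$ for a closed Weyl chamber $\fa^+$ with interior $\fa^{++}$.
Write $M$ for the centraliser of $A$ in $K$ and $M_0$ for its identity component.
Each $\theta\in\fa^+$ defines a flow $\phi_\theta^t(\G g)=\G ge^{t\theta}$ on $\G\backslash G$, called \emph{positive diagonal} when $\theta\in\fa^{++}$.
The purpose of this note is to give a short proof of the known criterion for topological mixing of these flows.

\subsection{Previous results}

For lattices, mixing follows from the Howe--Moore theorem \cite{HM}.
In rank one and infinite covolume, geodesic flows were treated by Dal'bo \cite{Dal}, and frame flows by Winter \cite{Win} and Maucourant--Schapira \cite{MS}.

In higher rank, Dang--Glorieux \cite{DG} found the criterion for the flows induced on $\G\backslash G/M$.
Dang \cite{Dan} lifted it to $\G\backslash G$, proving sufficiency when $M_0$ is abelian.
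Her proof combines \cite{DG} and the work of Guivarc'h--Raugi \cite{GR} with estimates for the elliptic part of products of loxodromic elements.
Chow--Sarkar \cite[Theorem 8.1]{CS} removed the assumption on $M_0$.
They apply their local mixing theorem for Anosov groups, which rests on a Markov coding, on spectral bounds for transfer operators and, again, on \cite{GR}.

\subsection{Main setting}

The flows induced on $\G\backslash G/M$ by positive diagonal flows are the \emph{regular Weyl chamber flows}.
Let $\Omega\subset\G\backslash G/M$ be the smallest closed $A$-invariant set that contains their periodic orbits.
Let $\Omega_G$ and $\tO_G$ be its preimages in $\G\backslash G$ and in $G$.

Let $\lambda:G\to\fa^+$ be the Jordan projection.
The \emph{limit cone} $\cC(\G)$ is the closure of $\R_+\lambda(\G)$.
A flow $\phi^t$ is \emph{topologically mixing} if, for any non-empty open sets $\mathcal U$ and $\mathcal V$, the set $\phi^t(\mathcal U)$ meets $\mathcal V$ for all large $t$.

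\subsection{Main result}

The following is \cite[Theorem 1.4]{Dan}, with (d) in the general form due to \cite{CS}.

\begin{theorem}\label{theo_main}
There are a normal subgroup $M_\G$ of finite index in $M$, containing $M_0$, and a partition $(\Omega_{[m]})_{[m]\in M/M_\G}$ of $\Omega_G$ with the following properties.
\begin{itemize}
\item[(a)] Each $\Omega_{[m]}$ is right $AM_\G$-invariant and is a principal $M_\G$-bundle over $\Omega$.
\item[(b)] For each $\theta\in\fa^+$, the flows $(\Omega_{[m]},\phi_\theta^t)$ are conjugate to one another.
\item[(c)] If $\theta\in\fa^{++}$ and $(\Omega_{[e]},\phi_\theta^t)$ is topologically mixing, then $\theta\in\iC$.
\item[(d)] Conversely, if $\theta\in\iC$, then $(\Omega_{[e]},\phi_\theta^t)$ is topologically mixing.
\end{itemize}
\end{theorem}

When $\G$ has torsion, $M$ need not act freely on $\G\backslash G$.
The bundles in (a), like $\Omega_G\to\Omega$ itself, are then understood as quotients by $\G$ of $\G$-equivariant principal bundles.

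\subsection{Key ideas}

\subsection*{One horosphere}
Let $N$ and $N^-$ be the opposite horospherical subgroups.
Conjugate $\G$ so that it contains an element $z\in MA$ whose Jordan projection is interior to the limit cone.
Conjugation by powers of $z$ shows that $\overline{\G N}$ is stable under right multiplication by $S=\overline{\G N}\cap MA$, so $S$ is a semigroup.
It contains $z^{-1}$, and because $\lambda(z)$ is interior, this forces $S$ to be a group.
Zariski density then gives $S\supset M_0A$.
The objects of the theorem are
$$M_\G=S\cap M,\qquad \Omega_{[e]}=\G\backslash\big(\overline{\G N}\cap\overline{\G N^-}\big).$$

\subsection*{Mixing directions can be added}
A periodic orbit with dense stable and unstable horospheres gives mixing in its own direction.
Concatenating two orbit segments gives mixing in the sum of two such directions, and these sums fill the interior of the limit cone.

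The proof therefore needs no Schottky subgroups, no quantitative estimates for products of loxodromic elements and no measures.
It uses neither \cite{DG} nor the non-arithmeticity theorems of \cite{Ben00,GR}.

\subsection{Organization of the paper}

Section 2 lists the facts we quote, and Section 3 studies $\overline{\G N}$.
Parts (a) and (b) are proved in Section 4, parts (c) and (d) in Section 5.

\subsection*{Relation to other works}

The statements are known, and the contribution is the proof.
Enlarging the stabiliser of a horosphere closure, and relating dense horospheres to mixing, are classical ideas; see \cite{Dal,CG}.
Proposition \ref{prop_dense} is a special case of a theorem of Landesberg--Oh \cite{LO}.
They derive it from the mixing theorem of \cite{CS}, whereas we go in the opposite direction.

Lemma \ref{lem_open} takes the place of the non-arithmeticity theorems, and its two ingredients are borrowed.
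Rescaling a Taylor series by a loxodromic element is the idea behind \cite[Lemma 2.11]{ELO}, which extends a result of Winter \cite{Win}.
Differentiating a holonomy to obtain Lie brackets is familiar from the study of transitivity groups \cite{Win}, and is used by Oh--Sarkar \cite{OS} to reprove non-arithmeticity in $\fa$.
The Bruhat projection $b$ also underlies the cross ratios of Grama--Quint--Xiao \cite{GQX}.

\section{Background}

\subsection{Bruhat decomposition}

For the facts in this paragraph, see \cite{Bor,Kna}.
Write $\fg=\fn^-\oplus\fm\oplus\fa\oplus\fn$, where $\fn$ and $\fn^-$ are the sums of the root spaces $\fg_\alpha$ and $\fg_{-\alpha}$ over the positive roots $\alpha$.
Set $N=N^+=\exp\fn$, $N^-=\exp\fn^-$ and $P^\pm=MAN^\pm$.
For $w\in M\exp\fa^{++}$, $n\in N$ and $n'\in N^-$,
\begin{equation}\label{eq_contract}
w^{-k}nw^k\to e\quad\text{and}\quad w^kn'w^{-k}\to e\qquad(k\to+\infty).
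\end{equation}

The set $U=N^-MAN$ is Zariski open in $G$, and each $g\in U$ factors uniquely as
$$g=n^-(g)\,b(g)\,n^+(g)\in N^-\cdot MA\cdot N.$$
The three factors are analytic and rational functions of $g$: in a basis of weight vectors, this is the block Gauss decomposition.
Since $MA$ normalises $N^\pm$,
\begin{equation}\label{eq_b}
b(n's\,g\,s'n)=s\,b(g)\,s'\qquad(g\in U,\ s,s'\in MA,\ n\in N,\ n'\in N^-).
\end{equation}
The connected group $G$ is Zariski irreducible.
Hence $\G\cap U$ is Zariski dense, and every coset $\G h$ meets $U\cap U^{-1}$.

Because $G$ is linear, $M/M_0$ is a finite abelian group \cite[Theorem 7.53]{Kna}.

\subsection{Limit set and limit cone}

If $\rho$ is an irreducible representation of $G$ with highest restricted weight $\chi$, then $\rho(g)$ has spectral radius $e^{\chi(\lambda(g))}$.
These weights $\chi$ span $\fa^*$ \cite[\S2.5]{Ben97}.
An element $g$ is \emph{loxodromic} if $\lambda(g)\in\fa^{++}$, and it is then conjugate to an element of $Me^{\lambda(g)}$.

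\begin{defin}
A point $h\in G$ is \emph{periodic, with period} $v\in\fa^{++}$, if $h^{-1}\G h$ meets $Me^v$.
It is an \emph{interior periodic point} if it has a period in $\iC$.
\end{defin}

The periods are the Jordan projections of the loxodromic elements of $\G$.
The points of a given period form a left $\G$-invariant and right $MA$-invariant set.
The set $\tO_G$ is the closure of the set of all periodic points.
The following is our only input about $\G$.

\begin{theorem}[{Benoist \cite[Theorem 1.2 and Lemma 3.6]{Ben97}}]\label{theo_benoist}
The cone $\cC(\G)$ is convex and has non-empty interior.
Each of the spaces $G/P^\pm$ contains a unique minimal non-empty closed $\G$-invariant subset $\Lambda^\pm$.
The pairs $(hP^+,hP^-)$, for $h$ periodic, form a dense subset of $\Lambda^+\times\Lambda^-$.
\end{theorem}

Since $G/MA$ embeds as an open subset of $G/P^+\times G/P^-$, it follows that
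\begin{equation}\label{eq_omega}
\tO_G=\{g\in G\;\vert\; gP^+\in\Lambda^+,\ gP^-\in\Lambda^-\}.
\end{equation}
The open set $\iC$ lies in $\fa^{++}$, so the positive multiples of periods are dense in it.
In particular, interior periodic points exist.
Replacing $\G$ by a conjugate does not affect Theorem \ref{theo_main}, so \emph{we assume from now on that $e$ is an interior periodic point}.
We fix
$$z=m_za_z\in\G,\qquad m_z\in M,\quad \log a_z\in\iC.$$
As $M$ is compact, we can also fix an infinite set $\mathcal K$ of positive integers along which $m_z^k\to e$.

\section{The closure of a horosphere}

Set
$$E^\pm:=\overline{\G N^\pm},\qquad S:=\overline{b(\G\cap U)}\subset MA.$$
If $x\in E^+$ and $y\in E^-$, then $y^{-1}x$ lies in the closure of $N^-\G N$.
As $U$ is open and $b$ is continuous, \eqref{eq_b} gives
\begin{equation}\label{eq_pair}
b(y^{-1}x)\in S\qquad\text{whenever }x\in E^+,\ y\in E^-,\ y^{-1}x\in U.
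\end{equation}
The goal of this section is the following statement.

\begin{prop}\label{prop_horo}
The set $S$ is a subgroup of $MA$ containing $M_0A$, and $E^+$ and $E^-$ are right $S$-invariant.
Moreover, $E^\pm$ has no proper non-empty closed subset that is left $\G$-invariant and right $AN^\pm$-invariant.
\end{prop}

We show in turn that $S$ is a semigroup, that it is a group, and that it is open in $MA$.

\subsection{A semigroup}

\begin{lem}\label{lem_semi}
Let $F\subset G$ be closed, left $\G$-invariant and right $N$-invariant.
Assume that $Fz=F$ or $Fa_z=F$.
Then $E^+b(x)\subset F$ for every $x\in F\cap U$.
\end{lem}

\begin{proof}
The set $F$ contains $n^-(x)b(x)$.
Multiply this element by $z^k$ on the left, and by $z^{-k}$ or $a_z^{-k}$ on the right.
We find that $F$ contains
$$\big(z^kn^-(x)z^{-k}\big)\,m_z^k\,b(x)\,m_z^{-k}\qquad\text{or}\qquad\big(z^kn^-(x)z^{-k}\big)\,m_z^k\,b(x).$$
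By \eqref{eq_contract}, both tend to $b(x)$ along $\mathcal K$.
So $F$ contains $\G b(x)N=\G Nb(x)$, and therefore its closure $E^+b(x)$.
\end{proof}

Since $\G Nz=\G N$, the lemma applies to $F=E^+$ and $x\in\G\cap U$.
It gives $E^+S\subset E^+$, and in particular $S\subset E^+$.
Conversely, $E^+\cap MA\subset S$ by \eqref{eq_pair} with $y=e$.
Hence
\begin{equation}\label{eq_S}
S=E^+\cap MA\ \text{ is a closed semigroup, and }\ E^+S\subset E^+.
\end{equation}
Note that $S$ contains $e$ and $z^{-1}$.

\subsection{A group}

\begin{lem}\label{lem_group}
The semigroup $S$ is a group.
\end{lem}

\begin{proof}
Let $\ell:MA\to\fa$ be the proper homomorphism $me^v\mapsto v$.
Let $D$ be the set of finite linear combinations of elements of $\ell(S)$ with non-negative coefficients.
We first show that $D=\fa$.

Let $v$ be a period, and take $\g=hwh^{-1}\in\G$ with $w\in Me^v$.
After moving $h$ within $\G h$, we may assume that $h\in U\cap U^{-1}$.
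Then
$$\g^k=h_k\,w^k\,b(h^{-1})\,n^+(h^{-1}),\qquad\text{where } h_k:=h\,w^kn^-(h^{-1})w^{-k}\to h .$$
For large $k$, it follows that $\g^k\in U$ and $b(\g^k)=b(h_k)\,w^k\,b(h^{-1})$.
Thus $\frac1k\ell(b(\g^k))\to v$, and $v\in\overline D$.
Consequently the convex cone $\overline D$ contains $\iC$, which is a neighbourhood of $\ell(z)$.
It also contains $\ell(z^{-1})=-\ell(z)$.
So it contains a neighbourhood of $0$, and $\overline D=\fa$.
A dense convex subset of $\fa$ is all of $\fa$, so $D=\fa$.

Now let $s\in S$, and write $-\ell(s)=\sum_{i=1}^jc_i\,\ell(s_i)$ with $s_i\in S$ and $c_i\geq0$.
By Dirichlet's approximation theorem, there are integers $q\geq1$ and $p_i\geq0$ for which all the differences $qc_i-p_i$ are arbitrarily small.
The elements $s^qs_1^{p_1}\cdots s_j^{p_j}$ belong to $sS$, and their images under $\ell$ are arbitrarily small.
Hence the closed semigroup $sS$ meets $M$.
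The positive powers of any element of $M$ come arbitrarily close to $e$, so $e\in sS$.
This means that $s^{-1}\in S$.
\end{proof}

\subsection{An open subgroup}

\begin{lem}\label{lem_open}
The group $S$ contains $M_0A$.
\end{lem}

\begin{proof}
Being closed, $S$ is a Lie subgroup of $MA$.
The Killing form $\langle\cdot,\cdot\rangle$ is non-degenerate on $\fm\oplus\fa$.
It therefore suffices to show that any $H\in\fm\oplus\fa$ orthogonal to the Lie algebra of $S$ is zero.
Consider
$$f(X,Y):=\big\langle H,\log b(e^Xe^Y)\big\rangle,$$
an analytic function near $0$ in $\fn\oplus\fn^-$, and
$$Z:=\big\{\big(\log n^+(\g),\log n^-(\g')\big)\;\big\vert\;\g,\g'\in\G\cap U\big\}.$$
The maps $\log n^\pm$ are rational and onto, so $Z$ is Zariski dense in $\fn\oplus\fn^-$.
Replacing $(\g,\g')$ by $(\g z,z\g')$ shows that $Z$ is stable under $T:=(\Ad z^{-1},\Ad z)$.
If $(X,Y)\in Z$ comes from $(\g,\g')$ and $e^Xe^Y\in U$, then $\g\g'\in U$, and \eqref{eq_b} gives
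$$b(e^Xe^Y)=b(\g)^{-1}\,b(\g\g')\,b(\g')^{-1}\in S.$$
So $f$ vanishes at all points of $Z$ close to $0$.

\textbf{Step 1: $f$ vanishes near $0$.}
In a basis of root vectors, $\delta:=(\Ad a_z^{-1},\Ad a_z)$ is diagonal with eigenvalues in $(0,1)$.
Composition with $\delta$ multiplies each monomial by a positive factor, and only finitely many monomials have a factor above a given positive bound.
Suppose that the Taylor series of $f$ is non-zero.
Let $\kappa$ be the largest factor among its terms, and let $f_0\neq0$ be the polynomial formed by the terms with factor $\kappa$.
The series converges absolutely near $0$, so
$$\kappa^{-k}f\circ\delta^k\to f_0\quad\text{uniformly on compact sets.}$$
Let $W\in Z$.
Then $T^kW\in Z$ tends to $0$, so $f(T^kW)=0$ for large $k$.
Also $T^kW=\delta^kW_k$, where $W_k:=(\Ad m_z^{-k},\Ad m_z^k)W$ tends to $W$ along $\mathcal K$.
Therefore $f_0(W)=0$.
This contradicts the Zariski density of $Z$.

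\textbf{Step 2: $H=0$.}
Let $\alpha$ be a positive root, $X\in\fg_\alpha$ small and $Y\in\fg_{-\alpha}$.
By \eqref{eq_b}, we have $b(e^Xe^{tY})=b\big(\exp(t\Ad(e^X)Y)\big)$.
The derivative of this curve at $t=0$ is the component of $\Ad(e^X)Y$ in $\fm\oplus\fa$, namely $[X,Y]$.
Step 1 therefore gives
$$0=\langle H,[X,Y]\rangle=\langle[H,X],Y\rangle=-\langle X,[H,Y]\rangle.$$
The Killing form puts $\fg_\alpha$ and $\fg_{-\alpha}$ in duality, so $H$ commutes with both.
Thus $H$ belongs to the centraliser $\mathfrak i$ of $\fn\oplus\fn^-$ in $\fm\oplus\fa$.
This centraliser is an ideal of $\fg$, so $\mathfrak i=[\mathfrak i,\mathfrak i]\subset\fm$.
As $G$ has no compact factor, $\mathfrak i=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_horo}}

By Lemmas \ref{lem_group} and \ref{lem_open} and by \eqref{eq_S}, $S$ is a group containing $M_0A$, and $E^+S=E^+$.
Let $F\subset E^+$ be non-empty, closed, left $\G$-invariant and right $AN$-invariant.
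It contains a point $x\in U$, and $b(x)\in S$ by \eqref{eq_pair}.
Lemma \ref{lem_semi} gives $F\supset E^+b(x)=E^+$.

For $E^-$, apply what we have just proved to the opposite chamber $-\fa^+$ and to $z^{-1}$.
The limit cone becomes $-\cC(\G)$, so the hypothesis on $z^{-1}$ holds.
The groups $N$ and $N^-$ are exchanged, $U$ becomes $U^{-1}$, and $b$ becomes $g\mapsto b(g^{-1})^{-1}$.
Hence $S$ becomes $S^{-1}=S$, and the statements on $E^-$ follow.
\qed

\section{Invariant sets}

We now construct the partition, and then describe the horospheres of its interior periodic points.

\subsection{The partition}

Set $M_\G:=S\cap M$.
By Proposition \ref{prop_horo}, we have $S=AM_\G$ and $M_0\subset M_\G$.
Since $M/M_0$ is finite and abelian, $M_\G$ is normal and of finite index in $M$.
For $m\in M$, define
$$\tO_{[m]}:=(E^+\cap E^-)\,m,\qquad\Omega_{[m]}:=\G\backslash\tO_{[m]}.$$
The set $\tO_{[m]}$ is closed, left $\G$-invariant and right $S$-invariant, and it depends only on $[m]\in M/M_\G$.

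\begin{proof}[Proof of Theorem \ref{theo_main} (a) and (b)]
The set $E^\pm M$ is closed and $E^\pm$ is right $A$-invariant, so $E^\pm M=\overline{\G P^\pm}$.
Since $e$ is periodic, $eP^\pm\in\Lambda^\pm$.
By minimality, $\overline{\G P^\pm}$ is the preimage of $\Lambda^\pm$ in $G$.
So \eqref{eq_omega} reads
$$\tO_G=E^+M\cap E^-M.$$
Next, \eqref{eq_pair} shows that for $m\in M$,
\begin{equation}\label{eq_sign}
x\in E^+\ \text{ and }\ xm\in E^-\quad\Longrightarrow\quad m\in M_\G.
\end{equation}
Each $M$-orbit in $\tO_G$ contains a point $x\in E^+$ and a point $xm\in E^-$.
Then $m\in M_\G$, so $x\in E^-$ and $x\in\tO_{[e]}$.
By \eqref{eq_sign} again, the orbit $xM$ meets $\tO_{[e]}$ exactly in $xM_\G$.

Thus the sets $\tO_{[m]}$ partition $\tO_G$, and each of them meets each $M$-orbit in a single $M_\G$-orbit.
They are closed and finite in number, hence open in $\tO_G$.
So the principal $M$-bundle $\tO_G\to\tO_G/M$ has local sections with values in $\tO_{[m]}$, which makes $\tO_{[m]}$ a $\G$-equivariant principal $M_\G$-bundle over $\tO_G/M$.
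This proves (a).
Right multiplication by $m$ is a homeomorphism $\Omega_{[e]}\to\Omega_{[m]}$ that commutes with $A$, which proves (b).
\end{proof}

\begin{rem}
By Proposition \ref{prop_horo} and \eqref{eq_S}, $E^+/AN$ is a minimal $\G$-invariant subset of $G/AN\simeq K$, with stabiliser $M_\G$ in $M$.
The proof above shows that $\tO_{[e]}=E^+\cap\tO_G$.
Up to labelling, our partition is therefore the one built in \cite[\S5.3]{Dan} from the minimal sets of \cite{GR}, and $M_\G$ is the sign group of $\G$.
We do not use this identification.
\end{rem}

\subsection{Dense horospheres}

\begin{prop}\label{prop_dense}
If $g\in\tO_{[e]}$ is an interior periodic point, then $\overline{\G gN^\pm}=E^\pm$.
\end{prop}

\begin{proof}
The identity is an interior periodic point for the group $g^{-1}\G g$.
Proposition \ref{prop_horo}, applied to that group, shows that $\overline{\G gN^\pm}$ is right $A$-invariant.
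This set is contained in $E^\pm$, so it equals $E^\pm$ by Proposition \ref{prop_horo} for $\G$.
\end{proof}

\section{Conditions for topological mixing}

In this section, $o(1)$ stands for elements of $G$ that tend to $e$ as the parameter, $k$ or $t$, tends to $+\infty$.

\subsection{Necessary condition}

\begin{proof}[Proof of Theorem \ref{theo_main} (c)]
Let $\theta\in\fa^{++}$, and suppose that the flow is mixing although $\theta\notin\iC$.
By convexity, there is a non-zero linear form $\psi$ with $\psi\geq0$ on $\cC(\G)$ and $\psi(\theta)\leq0$.
Choose $v\in\fa$ with $\psi(v)<0$.

The points $e$ and $e^{-v}$ belong to $\tO_{[e]}$.
Mixing provides $t_k\to+\infty$, $x_k\to e$, $y_k\to e^{-v}$ and $\g_k\in\G$ such that $x_ke^{t_k\theta}=\g_ky_k$.
With $v_k:=t_k\theta+v$, this reads $\g_k=o(1)\,e^{v_k}\,o(1)$.
So $\g_k$ is conjugate to $e^{v_k}u_k$ for some $u_k\to e$.

Let $\rho$ be an irreducible representation with highest restricted weight $\chi$.
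Since $\theta\in\fa^{++}$, the operators $e^{-\chi(v_k)}\rho(e^{v_k}u_k)$ converge to a projection onto the highest weight space.
The spectral radius is continuous, so $\chi(\lambda(\g_k)-v_k)\to0$.
These weights span $\fa^*$, hence $\lambda(\g_k)-v_k\to0$.
As $\psi(v_k)\leq\psi(v)<0$, we get $\psi(\lambda(\g_k))<0$ for large $k$, a contradiction.
\end{proof}

\subsection{Sufficient condition}

\begin{defin}
A vector $\theta\in\fa^+$ is \emph{connecting} if, for all $x,y\in\tO_{[e]}$ and every neighbourhood $O$ of $e$ in $G$, we have $y\in\G\,xOe^{t\theta}O$ for all large $t$.
Equivalently, for all $x,y\in\tO_{[e]}$ there are $\g_t\in\G$ such that
\begin{equation}\label{eq_connect}
\g_t\,y=x\,o(1)\,e^{t\theta}\,o(1).
\end{equation}
\end{defin}

We show that interior periods are connecting, that connecting vectors can be added, and that they give mixing flows.

\begin{lem}\label{lem_period}
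Every period $\theta\in\iC$ is connecting.
\end{lem}

\begin{proof}
Choose a point $g$ of period $\theta$.
After multiplying it on the right by an element of $M$, we may assume that $g\in\tO_{[e]}$.
Let $w\in g^{-1}\G g\cap Me^\theta$.
Since $gw\in\G g\subset E^+$ and $g\in E^-$, we have $w\in S$ by \eqref{eq_pair}.

Suppose that $\theta$ is not connecting.
Then there are $x,y\in\tO_{[e]}$, an open neighbourhood $O$ of $e$ and times $t_k\to+\infty$ such that $y\notin\G\,xOe^{t_k\theta}O$ for all $k$.
Write $e^{t_k\theta}=w^{j_k}c_k$ with $j_k=\lfloor t_k\rfloor$.
The sequence $c_k$ is bounded in $S$, and we may assume that it converges to some $c\in S$.

By Proposition \ref{prop_dense}, $\G gN$ is dense in $E^+$, and $\G gN^-c$ is dense in $E^-c=E^-$.
So there are $\g,\g'\in\G$, $n\in N$ and $n'\in N^-$ with
$$\g gn\in xO,\qquad\g'gn'c\in yO^{-1}.$$
Set
$$x_k:=\g gn\,\big(w^{j_k}n'w^{-j_k}\big),\qquad y_k:=\g'g\,\big(w^{-j_k}nw^{j_k}\big)\,n'c_k.$$
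By \eqref{eq_contract}, for large $k$ we have $x_k\in xO$ and $y_k\in yO^{-1}$.
Moreover, $\G gw^{j_k}=\G g$ gives
$$\G x_ke^{t_k\theta}=\G g\,n\,w^{j_k}n'c_k=\G y_k.$$
Hence $y\in y_kO\subset\G\,xOe^{t_k\theta}O$, a contradiction.
\end{proof}

\begin{fait}\label{fait_product}
Let $a_t,a'_t\in A^+$ and $u_t\to e$.
For large $t$, we can write $a_tu_ta'_t=p_t\,a_ta'_t\,n_t$, where $p_t\in N^-M_0A$ and $n_t\in N$ both tend to $e$.
\end{fait}

\begin{proof}
Take $p_t=a_t\,n^-(u_t)\,a_t^{-1}\,b(u_t)$ and $n_t=(a'_t)^{-1}n^+(u_t)\,a'_t$.
They tend to $e$ because, for $a\in A^+$, the eigenvalues of $\Ad a$ on $\fn^-$ and of $\Ad a^{-1}$ on $\fn$ lie in $(0,1]$, in a fixed basis of root vectors.
\end{proof}

\begin{lem}\label{lem_cone}
Every $\theta\in\iC$ is connecting.
\end{lem}

\begin{proof}
A positive multiple of a connecting vector is connecting.
Let $\theta_1,\theta_2$ be connecting, and let $x,y\in\tO_{[e]}$.
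Choose $\g_t,\g'_t\in\G$ with $\g_tx=x\,o(1)e^{t\theta_1}o(1)$ and $\g'_ty=x\,o(1)e^{t\theta_2}o(1)$.
By Fact \ref{fait_product},
$$\g_t\g'_t\,y=x\,o(1)\,e^{t\theta_1}o(1)\,e^{t\theta_2}o(1)=x\,o(1)\,e^{t(\theta_1+\theta_2)}o(1).$$
So $\theta_1+\theta_2$ is connecting.

Any $\theta\in\iC$ has positive coordinates in some basis of $\fa$ contained in $\iC$.
After a small perturbation, the basis vectors are positive multiples of periods, and they still lie in $\iC$.
They are connecting by Lemma \ref{lem_period}, and therefore so is $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_main} (d)]
Let $\theta\in\iC$.
Let $\mathcal U,\mathcal V$ be non-empty open subsets of $\tO_{[e]}$, and pick $x\in\mathcal U$ and $y\in\mathcal V$.
Lemma \ref{lem_cone} gives $\g_t\in\G$ satisfying \eqref{eq_connect}.
Apply Fact \ref{fait_product} first with $(a_t,a'_t)=(e^{t\theta},e)$, and then with $(a_t,a'_t)=(e,e^{t\theta})$.
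We obtain
$$\g_t\,y=x\,p_t\,e^{t\theta}\,n_t,$$
where $p_t\in N^-M_0A$ and $n_t\in N$ tend to $e$.
Consider the point
$$x_t:=x\,p_t=\g_t\,y\,n_t^{-1}e^{-t\theta}.$$
By Proposition \ref{prop_horo}, the first expression shows that $x_t\in E^-$, and the second that $x_t\in E^+$.
So $x_t$ and $\g_t^{-1}x_te^{t\theta}=yn_t^{-1}$ belong to $\tO_{[e]}$.
They tend to $x$ and $y$ respectively.
For all large $t$, we thus have $x_t\in\mathcal U$ and $x_te^{t\theta}\in\G\mathcal V$, which is topological mixing on $\Omega_{[e]}$.
\end{proof}

\end{document}
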